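# Boundary three-point functions of Toda conformal field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathfrak{sl}_n$ Toda conformal field theory is studied on the upper half-plane, in the probabilistic formulation of Cerclé and Huguenin, when there is no bulk potential and the boundary potentials of adjacent simple roots act on disjoint arcs. For every $n$ and every subcritical coupling, we compute the boundary three-point function with two arbitrary weights and one semi-degenerate weight, for two families of such boundary conditions. The answer is a product of double gamma functions, a boundary counterpart of the Fateev–Litvinov formula. For $n=3$ we also compute the three-point function with three arbitrary weights, as a convergent series over partitions. These results are exact formulas for joint moments of correlated one-dimensional Gaussian multiplicative chaos measures. The proofs extend to higher rank the method of degenerate boundary insertions of Remy and Zhu.

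## 1 Introduction and main results

Toda theories generalize Liouville conformal field theory to a vector-valued field, with one exponential potential for each simple root of a Lie algebra. Liouville theory corresponds to $\mathfrak{sl}_2$, and its structure constants are now known rigorously. They were computed on the sphere by Kupiainen, Rhodes and Vargas [KRV], on the half-plane with a boundary potential by Remy and Zhu [RZ1, RZ2], and with both bulk and boundary potentials in [ARSZ].

Much less is known in higher rank. On the sphere, Fateev and Litvinov [FL] proposed a formula for the $\mathfrak{sl}_n$ three-point function when one weight is semi-degenerate. Using the construction of [CRV], Cerclé [Cer] proved it for $n=3$ in a range of couplings. On surfaces with boundary, the physics literature contains one-point functions for certain boundary conditions [FR]. Cerclé and Huguenin constructed the boundary theory [CH1] and obtained BPZ differential equations for $n=3$ [CH2]. They raise the problem of computing the boundary structure constants, among them the three-point function with one semi-degenerate weight, and they point out that no expression has been predicted. To our knowledge, no boundary three-point function of this model has been computed for any $n\ge3$.

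The purpose of this paper is to compute such functions for all $n$. As in [RZ2], the potential is present only on the boundary. We also assume that adjacent roots act on disjoint arcs. Section 1.3.3 lists the cases that remain open.

We now fix the framework. Let $n\geq 2$ and $r=n-1$. Let $\mathfrak a$ be the hyperplane of $\mathbb R^n$ on which the coordinates sum to zero, with scalar product $(\cdot,\cdot)$, and let $h_1,\dots,h_n$ be the projections on $\mathfrak a$ of the standard basis. The simple roots are $e_i=h_i-h_{i+1}$ and the Cartan matrix is $A_{ij}=(e_i,e_j)$. The basis dual to $(e_i)$ is $(\omega_i)$, so that $\omega_1=h_1$. The coupling constant is $b\in(0,1)$, and we set
$$\tau=b^2,\qquad q=b+\frac1b,\qquad Q=q(\omega_1+\dots+\omega_r).$$
The parameter called $\gamma$ equals $2b$ in [RZ2] and $\sqrt2\,b$ in [CH2]. Formally, the boundary structure constant is the integral over maps $\phi:\mathbb H\to\mathfrak a$
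$$\int D\phi\; e^{(\alpha,\phi(0))}e^{(\beta,\phi(1))}e^{(\alpha',\phi(\infty))}e^{-S(\phi)}, \tag{1.1}$$
where, up to curvature terms proportional to $Q$,
$$S(\phi)=\frac1{2\pi}\int_{\mathbb H}|\nabla\phi|^2+\sum_{i=1}^r\int_{\mathbb R}\mu_i(x)\,e^{b(e_i,\phi(x))}dx .$$

### 1.1 Probabilistic definitions

Write $|x|_+=\max(|x|,1)$ and
$$L(x,y)=\ln\frac{|x|_+|y|_+}{|x-y|},\qquad x,y\in\mathbb R .$$
Up to a factor $2$, this is the boundary covariance of the Neumann Gaussian free field with zero average on the unit half-circle.

**Definition 1.1** (Fields and chaos measures). Let $Y_1,\dots,Y_r$ be centered jointly Gaussian fields on $\mathbb R$ with
$$\mathbb E[Y_i(x)Y_j(y)]=\tau A_{ij}L(x,y).$$
The Gaussian multiplicative chaos (GMC) measure $e^{Y_i(x)}dx$ is the limit of $e^{Y_i^\epsilon(x)-\frac12\mathbb E[Y_i^\epsilon(x)^2]}dx$, where $Y_i^\epsilon$ is a mollification of $Y_i$.

The field $Y_i$ stands for $b(e_i,\phi)$, and $b\in(0,1)$ is the whole subcritical range.

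**Definition 1.2** (Separated boundary conditions). A separated boundary condition is a choice $\mu_i(x)=\mu_i\mathbf 1_{I_i}(x)$, where $\mu_i>0$, each $I_i$ is a nonempty open interval with endpoints in $\{0,1,\pm\infty\}$, and $I_i\cap I_{i+1}=\emptyset$.

**Definition 1.3** (Boundary three-point function). Place weights $\alpha,\beta,\alpha'\in\mathfrak a$ at $0,1,\infty$, and define $p=(p_1,\dots,p_r)$ by
$$2Q-\alpha-\beta-\alpha'=b\sum_i p_ie_i. \tag{1.2}$$
The *Seiberg bounds* require, for each $i$, that $p_i<0$ and that every weight placed in the closure of $I_i$ in $\mathbb R\cup\{\infty\}$ has scalar product less than $q$ with $e_i$. Under these bounds set
$$Z_i=\int_{I_i}\Big(\frac{|x|_+}{|x|}\Big)^{b(\alpha,e_i)}\Big(\frac{|x|_+}{|x-1|}\Big)^{b(\beta,e_i)}|x|_+^{b(\alpha',e_i)}\,e^{Y_i(x)}\frac{dx}{|x|_+^2}, \tag{1.3}$$
$$\overline H=\mathbb E\Big[\prod_{i=1}^rZ_i^{p_i}\Big],\qquad H=\overline H\,\prod_{i=1}^r\frac{\Gamma(-p_i)\mu_i^{p_i}}{b}.$$

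As in [CH1, RZ2], one passes from (1.1) to $H$ by applying the Girsanov theorem and integrating over the zero mode, which produces the Gamma functions. The facts recalled in Section 5.1 show that $0<\overline H<\infty$. The total exponent of $|x|_+$ in (1.3) is $\tau(2-(Ap)_i)$.

### 1.2 Main theorems

Let $\Gamma_b$ be the double gamma function of Section 5.3. We use the notation
$$\widetilde\Gamma(x)=\Gamma_b\Big(\frac xb\Big),\qquad \Lambda=\frac{2\pi\, b^{1-\tau}}{\Gamma(1-\tau)},\qquad \mathcal N(p)=\frac{2\pi b\,\Lambda^p\,\widetilde\Gamma(-\tau p)}{\Gamma(-p)\,\Gamma_b(q)} .$$
We first recall the rank one result, which is an input of our proofs.

**Theorem 1.4** (Remy–Zhu [RZ1], [RZ2, Section 3.3.4]). *For $u,v>0$ and $p<0$, the moment*
$$\mathcal S(u,v,p)=\mathbb E\Big[\Big(\int_0^1x^{u-1-\tau}(1-x)^{v-1-\tau}e^{Y_1(x)}dx\Big)^p\Big]$$
*is given by*
$$\mathcal S(u,v,p)=\mathcal N(p)\,\frac{\widetilde\Gamma(u-\tau p)\,\widetilde\Gamma(v-\tau p)\,\widetilde\Gamma(u+v-\tau p)}{\widetilde\Gamma(u)\,\widetilde\Gamma(v)\,\widetilde\Gamma(u+v-2\tau p)} .$$

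For $n=2$, conformal covariance [HRV, Theorem 3.5] makes $\overline H$ invariant under a cyclic permutation of the three points and the three arcs. So $\mathcal S(u,v,p_1)$ is also the value of $\overline H$ for $I_1=(-\infty,0)$, with $u=b(Q-\alpha,e_1)$ and $v=b(Q-\alpha',e_1)$.

Our first result holds in every rank.

**Theorem 1.5** (One semi-degenerate weight). *Let $n\ge2$, $b\in(0,1)$ and $\beta=\kappa\omega_1$, and assume the Seiberg bounds. For $1\le j,l\le n$ put*
$$x_{jl}=\frac\kappa n+(Q-\alpha,h_j)+(Q-\alpha',h_l).$$

**(A)** *Let $I_i=(-\infty,0)$ for odd $i$ and $I_i=(0,\infty)$ for even $i$. Then*
$$H=\Big(\frac{2\pi}{\Gamma_b(q)}\Big)^{r}\prod_{i=1}^r(\Lambda\mu_i)^{p_i}\;\frac{\prod_{j,l=1}^n\Gamma_b(x_{jl})}{\Gamma_b(\kappa)\prod_{j<l}\Gamma_b\big((Q-\alpha,h_j-h_l)\big)\,\Gamma_b\big((Q-\alpha',h_j-h_l)\big)} . \tag{1.4}$$

**(B)** *Let $I_1=(0,1)$, $I_i=(-\infty,0)$ for even $i$, and $I_i=(0,\infty)$ for odd $i\ge3$. Then $H$ is obtained from (1.4) by replacing $\Gamma_b(y)$ with $\Gamma_b(q-y)$ in the $2n$ factors whose arguments are*
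$$\kappa,\qquad x_{j1}\ \ (1\le j\le n),\qquad (Q-\alpha',h_1-h_l)\ \ (2\le l\le n).$$

Our second result needs no degeneracy. For a partition $\nu$, let $a(\square)$ and $l(\square)$ be the arm and leg lengths of a box, and set
$$[x]_\nu=\prod_{(i,j)\in\nu}\big(x+j-1+\tau(i-1)\big),$$
$$c_\nu=\prod_{\square\in\nu}\big(a(\square)-\tau l(\square)-\tau\big),\qquad c'_\nu=\prod_{\square\in\nu}\big(a(\square)-\tau l(\square)+1\big).$$

**Theorem 1.6** (Three arbitrary weights). *Let $n=3$, $b\in(0,1)$, $I_1=(0,1)$ and $I_2=(1,\infty)$. Let $\alpha,\beta,\alpha'$ be any weights satisfying the Seiberg bounds, and put*
$$u_1=b(Q-\alpha,e_1),\qquad u_2=b(Q-\alpha',e_2),\qquad v_i=b(Q-\beta,e_i).$$
*Then*
$$\overline H=\mathcal S(u_1,v_1,p_1)\,\mathcal S(u_2,v_2,p_2)\sum_{d=0}^\infty T_d,\qquad T_d=\sum_{|\nu|=d}\frac1{c_\nu c'_\nu}\prod_{i=1}^2\frac{[-\tau p_i]_\nu\,[u_i-\tau p_i]_\nu}{[u_i+v_i-2\tau p_i]_\nu}, \tag{1.5}$$
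*and $\sum_d|T_d|<\infty$. The apparent singularities of the rational function $T_d$ at rational values of $\tau$ are removable.*

### 1.3 Discussion and perspectives

#### 1.3.1 Link with the Fateev–Litvinov formula

Replace each $1/\Gamma_b(y)$ in the last fraction of (1.4) by $\Upsilon(y)=1/(\Gamma_b(y)\Gamma_b(q-y))$. The result is the ratio of $\Upsilon$ functions in the formula of [FL].

The numerator of this fraction is invariant under the Weyl group acting on $Q-\alpha$ or on $Q-\alpha'$. Hence the meromorphic continuation of (1.4) satisfies reflection relations, whose coefficients can be read from the denominator and from the powers of $\Lambda\mu_i$.

#### 1.3.2 Selberg integrals and laws of GMC

For positive integers $p_i$, the moment $\overline H$ is formally a Coulomb gas integral. With a semi-degenerate weight, its integrand is that of the Selberg integrals of Tarasov and Varchenko [TV] for $n=3$ and of Warnaar [War] for all $n$, on a different domain. Theorem 1.5 is a version of these evaluations in which the numbers of variables are negative reals. It does not follow from the integer case, since a GMC mass has only finitely many positive integer moments.

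In Theorem 1.6 the pair $(Z_1,Z_2)$ depends on the $u_i,v_i$ but not on $p$; see (3.3). Formula (1.5) therefore determines the joint law of two correlated GMC masses. Continuations of Jack polynomial averages in the number of variables were used heuristically for log-correlated fields by Fyodorov and Le Doussal [FLD], and, together with the Cauchy identity, by Cao and Le Doussal [CLD]. The plan of Section 3 is inspired by these computations.

#### 1.3.3 Other boundary conditions

We do not treat a bulk potential, nor the case where a potential of the theory with $n\geq3$ acts on both sides of an insertion to which it couples. We also make no claim when adjacent roots act on a common arc. Separation is used in an essential way, since it makes all the kernels of Section 4 bounded.

### 1.4 Outline of the proof

- **BPZ equations.** Following [RZ1, RZ2], we insert in the first GMC integral a factor $(x+t)^\tau$, which is holomorphic in $t$ and represents a degenerate boundary field. The resulting function solves a hypergeometric equation of order $n$. For $n=3$, equations of this kind were derived in [CH2] from the $W_3$ Ward identities. We use only integration by parts, in the spirit of Aomoto [Aom], with kernels modeled on the weight functions of Schechtman and Varchenko [SV].

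- **Shift equations.** The function is regular at one singular point of the equation, because this point is away from the support of the first measure. This identifies it within the $n$-dimensional solution space and gives a shift equation for $\overline H$. No operator product expansion with reflection is needed.

- **Reduction of the rank.** When the shift is iterated, the first measure concentrates at a point. There it acts on the second measure as a new semi-degenerate insertion. This removes the periodic ambiguity left by the shift equation, and reduces $\mathfrak{sl}_n$ to $\mathfrak{sl}_{n-1}$ and Theorem 1.4.

- **Arbitrary weights.** For $n=3$ we expand both masses in Hermite polynomials of the Gaussian modes that they share. The same integration by parts formula determines all the coefficients.

Sections 2 and 3 prove Theorems 1.5 and 1.6. The differential equations they use are established in Section 4. Section 5 contains the estimates on GMC and the facts on special functions.

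## 2 The three-point function with a semi-degenerate weight

In this section we prove Theorem 1.5. Put $p_n=0$ and
$$k=b\kappa,\qquad \ell_i=b(Q-\alpha,e_i),\qquad m_i=p_i-p_{i+1},\qquad \lambda_j=\ell_1+\dots+\ell_j,\qquad \rho_j=\lambda_j-\tau m_j .$$
Define $\ell'_i,\lambda'_j,\rho'_j$ in the same way from $\alpha'$. Relation (1.2) reads
$$\ell_1+\ell_1'=k+\tau(p_1+m_1),\qquad \ell_i+\ell_i'=\tau(m_i-m_{i-1})\quad(2\le i\le r). \tag{2.1}$$
The Seiberg bounds then give $m_1<\dots<m_r=p_r<0$. In particular $\lambda_j,\rho_j>0$ for $1\le j\le r$.

We fix $p$ and all $\ell_i,\ell'_i$ with $i\ge2$, and write $\ell=\ell_1$, $\ell'=\ell'_1$.

- In case A we view $\overline H$ as a function $C(\ell,\ell')$ on $(0,\infty)^2$, with $k$ determined by (2.1). The numbers $\lambda'_j$, $\rho'_j$, $k$ and $k+\tau p_1$ are positive.
- In case B we also fix $k<1+\tau$ and view $\overline H$ as a function $C(\ell)$ on $(0,\infty)$. We set $\eta=1+\tau-k-\tau p_1>0$.

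**Proposition 2.1** (Shift equations). *In case A,*
$$\frac{C(\ell+\tau,\ell')}{C(\ell,\ell')}=\frac{\Gamma(k)}{\Gamma(k+\tau p_1)}\prod_{j=1}^r\frac{\Gamma(\lambda_j)}{\Gamma(\rho_j)}, \tag{2.2}$$
*and the same equation with $\lambda'_j,\rho'_j$ holds for the shift of $\ell'$. In case B,*
$$\frac{C(\ell+\tau)}{C(\ell)}=\prod_{j=1}^r\frac{\Gamma(\lambda_j)\,\Gamma(\rho_j+\eta)}{\Gamma(\rho_j)\,\Gamma(\lambda_j+\eta)} . \tag{2.3}$$

By (5.2) and $\sum_{j=1}^rm_j=p_1$, these equations are also satisfied by
$$D=\frac{\widetilde\Gamma(k+\tau p_1)}{\widetilde\Gamma(k)}\prod_{j=1}^r\frac{\widetilde\Gamma(\rho_j)\widetilde\Gamma(\rho'_j)}{\widetilde\Gamma(\lambda_j)\widetilde\Gamma(\lambda'_j)}\quad\text{in case A}, \tag{2.4}$$
$$D=\frac{\widetilde\Gamma(\eta)}{\widetilde\Gamma(\eta+\tau p_1)}\prod_{j=1}^r\frac{\widetilde\Gamma(\rho_j)\widetilde\Gamma(\lambda_j+\eta)}{\widetilde\Gamma(\lambda_j)\widetilde\Gamma(\rho_j+\eta)}\quad\text{in case B}. \tag{2.5}$$

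Let $C_1,D_1$ be the functions $C,D$ of the rank one theory with the same $p_1$ and $\ell$, and with the same $\ell'$ (case A) or the same $k$ (case B). Theorem 1.4 says that $C_1=\mathcal N(p_1)D_1$.

For $r\ge2$, let $\widehat C$ be the constant $\overline H$ of case A in rank $r-1$ with parameters $(p_i,\ell_i,\ell_i')_{2\le i\le r}$. By (2.1), its parameter $k$ equals $-\tau p_1$. For $r=1$ set $\widehat C=1$.

**Proposition 2.2** (Reduction of the rank). *Let $r\geq 2$. Replace $\ell$ by $\ell+N\tau$, and in case A also replace $\ell'$ by $\ell'+N\tau$. As $N\to\infty$,*
$$\frac C{C_1}\to\theta_0\,\widehat C,\qquad \frac D{D_1}\to\theta_0,$$
*where $\theta_0=2^{-\tau p_1p_2}$ in case A and $\theta_0=1$ in case B.*

*Proof of Theorem 1.5.* By Proposition 2.1, the ratio $C/D$ does not depend on the integer $N$. Write it as $(C/C_1)(C_1/D_1)(D_1/D)$ and let $N\to\infty$. This gives
$$C=\mathcal N(p_1)\,D\,\widehat C, \tag{2.6}$$
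which also holds for $r=1$.

Consider case A and iterate (2.6). Put $k_1=k$, $k_i=-\tau p_{i-1}$ for $i\ge2$, and $\lambda_{ij}=\ell_i+\dots+\ell_j$, with $\lambda'_{ij}$ defined similarly. We obtain
$$\overline H=\prod_{i=1}^r\mathcal N(p_i)\frac{\widetilde\Gamma(k_i+\tau p_i)}{\widetilde\Gamma(k_i)}\prod_{1\le i\le j\le r}\frac{\widetilde\Gamma(\lambda_{ij}-\tau m_j)\,\widetilde\Gamma(\lambda'_{ij}-\tau m_j)}{\widetilde\Gamma(\lambda_{ij})\,\widetilde\Gamma(\lambda'_{ij})}.$$
The factors $\widetilde\Gamma(-\tau p_i)$ contained in $\mathcal N(p_i)$ telescope:
$$\prod_{i=1}^r\frac{\widetilde\Gamma(-\tau p_i)\,\widetilde\Gamma(k_i+\tau p_i)}{\widetilde\Gamma(k_i)}=\frac{\widetilde\Gamma(k+\tau p_1)}{\widetilde\Gamma(k)}\prod_{j=1}^r\widetilde\Gamma(-\tau m_j).$$
Next, $\lambda_{ij}=b(Q-\alpha,h_i-h_{j+1})$. Taking the scalar product of (1.2) with the vectors $h_j$ gives, for $1\le i\le j\le r$,
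$$bx_{11}=k+\tau p_1,\qquad bx_{j+1,j+1}=-\tau m_j,\qquad bx_{i,j+1}=\lambda_{ij}-\tau m_j,\qquad bx_{j+1,i}=\lambda'_{ij}-\tau m_j .$$
This proves (1.4).

In case B, only the factor $D$ of the first step changes. Summing (2.1) gives $\lambda_j+\lambda'_j=k+\tau p_1+\tau m_j$. Since $bq=1+\tau$, we get
$$\eta=bq-(k+\tau p_1),\qquad \eta+\tau p_1=bq-k,\qquad \lambda_j+\eta=bq-\rho'_j,\qquad \rho_j+\eta=bq-\lambda'_j .$$
So (2.5) is obtained from (2.4) by the replacements listed in the theorem. $\square$

### 2.1 The auxiliary function

In case A we apply the reflection $x\mapsto-x$, which preserves the law of the fields. In both cases we then have $I_1\subset(0,\infty)$ and $I_i=(-1)^{i-1}(0,\infty)$ for $i\ge2$. The semi-degenerate weight sits at a point $w$, and we introduce a parameter $\sigma$:
$$\text{A: }\ I_1=(0,\infty),\ \ w=-1,\ \ \sigma=k;\qquad\qquad \text{B: }\ I_1=(0,1),\ \ w=1,\ \ \sigma=k-\tau .$$
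For $t\ge0$ define
$$W_1(x)=x^{\ell-1-\tau}\,|x-w|^{-\sigma-\tau}\,(x+t)^\tau,\qquad W_i(x)=|x|^{\ell_i-1-\tau}\quad(i\ge2), \tag{2.7}$$
$$U(t)=\mathbb E\Big[\prod_{i=1}^r\Big(\int_{I_i}W_i(x)\,|x|_+^{\tau(2-(Ap)_i)}e^{Y_i(x)}dx\Big)^{p_i}\Big].$$
By dominated convergence, $U$ is continuous on $[0,\infty)$. Comparing with (1.3), we find
$$\text{A: }\ U(0)=C(\ell+\tau,\ell'),\quad U(1)=C(\ell,\ell');\qquad \text{B: }\ U(0)=C(\ell+\tau),\quad \lim_{t\to\infty}\frac{U(t)}{t^{\tau p_1}}=C(\ell). \tag{2.8}$$

Set $\lambda_0=0$, $\rho_0=\sigma+\tau p_1$, $\vartheta=t\,\frac d{dt}$ and $s=-t/w$. Thus $s=t$ in case A and $s=-t$ in case B. The following result is proved in Section 4.2.

**Proposition 2.3** (BPZ equations). *There are $C^1$ functions $\psi_0=U,\psi_1,\dots,\psi_r$ on $(0,\infty)$, bounded by a constant times $U$, and constants $n_0,\dots,n_r$, such that for $s\ne1$ and with $\psi_{r+1}=0$,*
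$$\vartheta\psi_j=\lambda_j\psi_j+\tau\psi_{j+1}+\frac s{1-s}\big(\sigma\psi_j+\tau n_jU\big),\qquad 0\le j\le r. \tag{2.9}$$
*The constants satisfy the polynomial identity*
$$\prod_{l=0}^r(y-\lambda_l)+\sum_{j=0}^r\tau^{j+1}n_j\prod_{l=j+1}^r(y-\lambda_l)=\prod_{j=0}^r(y-\rho_j). \tag{2.10}$$

For $s<1$ put $\varphi_j=(1-s)^\sigma\psi_j$ and $V=(1-s)^{\sigma-1}U$. Then (2.9) becomes
$$(\vartheta-\lambda_j)\varphi_j=\tau\varphi_{j+1}+\tau n_j\,sV,\qquad \varphi_0=V-sV. \tag{2.11}$$
Eliminating $\varphi_1,\dots,\varphi_r$ and using (2.10) gives the hypergeometric equation
$$\prod_{j=0}^r(\vartheta-\lambda_j)\,V=\prod_{j=0}^r(\vartheta-\rho_j)\,(sV). \tag{2.12}$$

### 2.2 The shift equations

*Proof of Proposition 2.1, case A.* For $y>0$ write $\widehat f(y)=\int_0^1t^{y-1}f(t)\,dt$. The functions $\varphi_j$ are bounded on $(0,1)$, and they vanish at $1$ because $\sigma>0$. Hence the transform of $\vartheta\varphi_j$ is $-y\widehat\varphi_j(y)$. We transform (2.11), eliminate $\widehat\varphi_1,\dots,\widehat\varphi_r$, and use (2.10) at the point $-y$. The result is
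$$\widehat V(y)\prod_{j=0}^r(y+\lambda_j)=\widehat V(y+1)\prod_{j=0}^r(y+\rho_j).$$
Therefore the function
$$P(y)=\widehat V(y)\prod_{j=0}^r\frac{\Gamma(y+\rho_j)}{\Gamma(y+\lambda_j)}$$
is $1$-periodic on $(0,\infty)$.

Since $U$ is continuous at $1$, we have $\widehat V(y)\sim U(1)\Gamma(\sigma)y^{-\sigma}$ as $y\to\infty$. Also $\sum_{j=0}^r(\rho_j-\lambda_j)=\sigma$. So $P(y)\to U(1)\Gamma(\sigma)$, and $P$ is constant.

As $y\to0$ we have $y\widehat V(y)\to U(0)$. It follows that
$$U(0)\,\Gamma(\rho_0)\prod_{j=1}^r\frac{\Gamma(\rho_j)}{\Gamma(\lambda_j)}=U(1)\,\Gamma(\sigma).$$
By (2.8), this is (2.2).

Finally, the map $x\mapsto1/x$ preserves $L$, the measure $|x|_+^{-2}dx$ and each half-line. In (1.3) it exchanges $\alpha$ and $\alpha'$. This gives the equation for $\ell'$. $\square$

*Proof of Proposition 2.1, case B.* For $x\in(0,1)$ and $\zeta$ in a compact subset of the open unit disk, the real part of $(1+\zeta x)^\tau$ is bounded below by a positive constant. Hence $t^{-\tau p_1}U(t)$ is a holomorphic function of $\zeta=1/t$ in this disk. Since $\sigma-1+\tau p_1=-\eta$, we have for $t>1$
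$$V(t)=\sum_{m\ge0}a_mt^{-\eta-m},\qquad a_0=C(\ell).$$
Equation (2.12) gives
$$a_{m+1}=-a_m\prod_{j=0}^r\frac{m+\eta+\lambda_j}{m+\eta+\rho_j}.$$
As $\eta+\rho_0=1$, this means that
$$V(t)=C(\ell)\,t^{-\eta}\;{}_nF_{n-1}\big(\eta,\eta+\lambda_1,\dots,\eta+\lambda_r;\ \eta+\rho_1,\dots,\eta+\rho_r;\ -1/t\big).$$
The identity extends to all $t>0$, because (2.12) has no singular point there. Let $t\to0$. The left side tends to $U(0)=C(\ell+\tau)$, and (5.4) gives the limit of the right side. This proves (2.3). $\square$

### 2.3 Reduction of the rank

*Proof of Proposition 2.2.* We keep the coordinates of Section 2.1.

**The ratio $C/C_1$.** Let $M_1$ be the measure on $I_1$ whose total mass defines $C_1$ for $N=0$. The first measure in the definition of $C$ is $fM_1$, where
$$f(x)=\Big(\frac{|x|_+}{1+x}\Big)^{\tau p_2}\ \text{ in case A},\qquad f=1\ \text{ in case B}.$$
Up to a constant that cancels in $C/C_1$, the shift multiplies both measures by $\varpi^N$, where
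$$\varpi(x)=\Big(\frac{4x}{(1+x)^2}\Big)^\tau\ \text{ in case A},\qquad \varpi(x)=x^\tau\ \text{ in case B}.$$
The other measures do not change.

By Lemma 5.1, $C/C_1$ converges to $f(1)^{p_1}=\theta_0$ times the joint moment of the measures of index $i\ge2$, in which the second measure is multiplied by $(|x-1|/|x|_+)^{\tau p_1}$. The density of this measure with respect to $e^{Y_2(x)}dx$ on $(-\infty,0)$ is then
$$|x|^{\ell_2-1-\tau}\,|x-1|^{\tau p_1}\,|x|_+^{\tau(2-2p_2+p_3)} .$$
So the joint moment is exactly $\widehat C$.

**The ratio $D/D_1$.** Let $F=\ln\widetilde\Gamma$. By (5.3), second order Taylor expansions of $F$ with bounded increments have errors $o(1)$. Moreover
$$F''(\ell+O(1))-F''(\ell)\to0,\qquad F''(2\ell+O(1))-F''(\ell)\to-\frac{\ln2}\tau .$$

In case B this gives $\ln D=\text{const}+\tau\eta\big(\sum_jm_j\big)F''(\ell)+o(1)$, where the constant comes from the first fraction of (2.5). The same expression holds for $\ln D_1$, so $D/D_1\to1$.

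In case A the parameter $k$ of $D_1$ is $k-\tau p_2$. The first fraction of (2.4) therefore contributes $\tau^2p_1p_2F''(k)+o(1)$ to $\ln(D/D_1)$. In the remaining factors the first order terms cancel, and the second order terms contribute
$$\Big(\sum_{j=1}^r\big[\tau^2m_j^2-\tau m_j(\lambda_j-\ell+\lambda_j'-\ell')\big]-\tau^2p_1^2\Big)F''(\ell)+o(1).$$
By (2.1), $\lambda_j-\ell+\lambda'_j-\ell'=\tau(m_j-m_1)$. The coefficient of $F''(\ell)$ is thus $\tau^2(m_1p_1-p_1^2)=-\tau^2p_1p_2$. Since $k=2\ell+O(1)$, we conclude that $\ln(D/D_1)\to-\tau p_1p_2\ln2$. $\square$

## 3 The $\mathfrak{sl}_3$ three-point function with arbitrary weights

In this section we prove Theorem 1.6. Let $u,v>0$ and $p<0$. For a finitely supported real sequence $\mathbf s=(s_k)_{k\ge1}$, define the rank one observable
$$\Phi(\mathbf s)=\mathbb E\Big[\Big(\int_0^1x^{u-1-\tau}(1-x)^{v-1-\tau}e^{\sum_ks_kx^k}e^{Y_1(x)}dx\Big)^p\Big].$$
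It is smooth in $\mathbf s$, and its derivatives are continuous in $(u,v)$, by dominated convergence.

Write $\partial_k=\partial/\partial s_k$. Let $\mathsf p_\nu=\mathsf p_{\nu_1}\mathsf p_{\nu_2}\cdots$ be the power sum symmetric functions. We define a linear form on symmetric functions by
$$\mathcal L(\mathsf p_\nu)=\frac{\partial_{\nu_1}\partial_{\nu_2}\cdots\Phi(0)}{\Phi(0)} .$$
Let $\Phi_i$ and $\mathcal L_i$ correspond to the parameters $(u_i,v_i,p_i)$. If $\nu$ has $d_k$ parts equal to $k$, put $\operatorname{len}(\nu)=\sum_kd_k$ and $z_\nu=\prod_kk^{d_k}d_k!$.

Since $\Phi_i(0)=\mathcal S(u_i,v_i,p_i)$, Theorem 1.6 follows from the next two lemmas.

**Lemma 3.1.** *The following series converges absolutely:*
$$\overline H=\Phi_1(0)\Phi_2(0)\sum_\nu\frac{(-\tau)^{\operatorname{len}(\nu)}}{z_\nu}\mathcal L_1(\mathsf p_\nu)\mathcal L_2(\mathsf p_\nu). \tag{3.1}$$

**Lemma 3.2.** *The rational function $T_d$ is regular on the set $\tau\in(0,1)$, $u_i,v_i>0$, $p_i<0$. On this set,*
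$$\sum_{|\nu|=d}\frac{(-\tau)^{\operatorname{len}(\nu)}}{z_\nu}\mathcal L_1(\mathsf p_\nu)\mathcal L_2(\mathsf p_\nu)=T_d. \tag{3.2}$$

### 3.1 The Hermite expansion

*Proof of Lemma 3.1.* For $x\in(0,1)$ put $X_1(x)=Y_1(x)$ and $X_2(x)=Y_2(1/x)$. The change of variable $x\mapsto1/x$ in $Z_2$ gives
$$Z_i=\int_0^1x^{u_i-1-\tau}(1-x)^{v_i-1-\tau}e^{X_i(x)}dx,\qquad i=1,2. \tag{3.3}$$
Each $X_i$ has covariance $-2\tau\ln|x-y|$, and $\mathbb E[X_1(x)X_2(y)]=\tau\ln(1-xy)$. We may therefore realize the fields as
$$X_i(x)=\sqrt{2\tau}\,\Big(\sum_{k\ge1}\frac{\xi_{i,k}}{\sqrt k}x^k+R_i(x)\Big).$$
Here the pairs $(\xi_{1,k},\xi_{2,k})$ are independent, and each consists of two standard Gaussians with correlation $-\frac12$. The fields $R_1,R_2$ are independent of each other and of these pairs. Their covariance is $\ln\frac{1-xy}{|x-y|}$, the Dirichlet Green function of the unit disk.

Since $p_i<0$, the variable $F_i=\mathbb E[Z_i^{p_i}\mid(\xi_{i,k})_k]$ is in $L^2$, and $\overline H=\mathbb E[F_1F_2]$. For a partition $\nu$ with multiplicities $d_k$, let $F_{i,\nu}$ be the coefficient of $F_i$ on the orthonormal Hermite polynomial $\prod_k\mathrm{He}_{d_k}(\xi_{i,k})/\sqrt{d_k!}$. Mehler's formula gives
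$$\mathbb E[F_1F_2]=\sum_\nu\big(-\tfrac12\big)^{\operatorname{len}(\nu)}F_{1,\nu}F_{2,\nu}.$$
The series converges absolutely by the Cauchy–Schwarz inequality.

By the Cameron–Martin theorem,
$$\mathbb E\Big[F_i\,e^{\sum_k(t_k\xi_{i,k}-t_k^2/2)}\Big]=\Phi_i(\mathbf s),\qquad s_k=t_k\sqrt{2\tau/k}.$$
Differentiating at $0$ gives $F_{i,\nu}=(2\tau)^{\operatorname{len}(\nu)/2}z_\nu^{-1/2}\,\Phi_i(0)\,\mathcal L_i(\mathsf p_\nu)$. This proves (3.1). $\square$

### 3.2 Computing the coefficients

We use two classical facts on the Jack functions $P_\nu$ with parameter $-1/\tau$. Their coefficients are rational functions of $\tau$. The first fact is the Cauchy identity [Mac, VI.10]:
$$\sum_{|\nu|=d}\frac{(-\tau)^{\operatorname{len}(\nu)}}{z_\nu}\,\mathsf p_\nu\otimes\mathsf p_\nu=\sum_{|\nu|=d}\frac{c_\nu}{c'_\nu}\,P_\nu\otimes P_\nu . \tag{3.4}$$
The second is Kadell's integral [Kad], [Mac, VI.10, Example 7]. Let $\tau<0$ and $u,v>0$, and let $p\ge|\nu|$ be a positive integer. Under the probability density on $(0,1)^p$ proportional to
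$$\prod_jx_j^{u-1-\tau}(1-x_j)^{v-1-\tau}\prod_{j<l}|x_j-x_l|^{-2\tau}, \tag{3.5}$$
the mean of $P_\nu(x_1,\dots,x_p)$ is
$$\frac{[-\tau p]_\nu\,[u-\tau p]_\nu}{c_\nu\,[u+v-2\tau p]_\nu}. \tag{3.6}$$

*Proof of Lemma 3.2.* Let $\partial_0$ denote multiplication by $p$. In the notation of Section 4.1 with $r=1$, rule (4.2) gives, for $k,l\ge0$,
$$\langle x^k\rangle=\partial_k\Phi,\qquad \langle x^ky^l\rangle=(\partial_k\partial_l-\partial_{k+l})\Phi .$$
Apply Lemma 4.1 to $f(x)=x^m(1-x)$ with $m\ge1$. Writing $\delta_m=(m-1)(1+\tau)$, we obtain
$$\Big[(u+v+\delta_m)\partial_m-\tau\!\!\sum_{k+l=m}\!\!\partial_k\partial_l+\sum_{k\ge1}ks_k\partial_{m+k}\Big]\Phi=\Big[(u+\delta_m)\partial_{m-1}-\tau\!\!\!\sum_{k+l=m-1}\!\!\!\partial_k\partial_l+\sum_{k\ge1}ks_k\partial_{m+k-1}\Big]\Phi. \tag{3.7}$$

For each partition $\nu$ of $d\geq1$, take $m=\nu_1$, apply $\partial_{\nu_2}\partial_{\nu_3}\cdots$ to (3.7), and set $\mathbf s=0$. For the vectors $\mathbf L_d=(\mathcal L(\mathsf p_\nu))_{|\nu|=d}$, this gives a square linear system
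$$\big((u+v-2\tau p)\,\mathrm{Id}+B_d\big)\mathbf L_d=B'_d\,\mathbf L_{d-1},\qquad \mathbf L_0=1. \tag{3.8}$$
The entries of $B_d$ are polynomials in $\tau$, and those of $B_d'$ are polynomials in $\tau,u,p$. The determinant $\Delta_d$ of the system is a monic polynomial in $v$. Hence (3.8) has a unique solution $\mathcal L^{\rm rat}$ in rational functions of $(\tau,u,v,p)$. In degree $d$, this solution is regular and agrees with $\mathcal L$ wherever $\Delta_1\cdots\Delta_d\ne0$.

Now let $\tau<0$ and let $p$ be a positive integer. Replace $\Phi$ by the integral of $\exp(\sum_{j,k}s_kx_j^k)$ against (3.5). Ordinary integration by parts with the same $f$ gives the same equation (3.7). Hence $\mathcal L^{\rm rat}(P_\nu)$ equals (3.6) on a Zariski dense set of parameters, and so as a rational function. Applying $\mathcal L_1^{\rm rat}\otimes\mathcal L_2^{\rm rat}$ to (3.4) shows that (3.2) holds as an identity of rational functions, with $\mathcal L_i^{\rm rat}$ in place of $\mathcal L_i$.

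The determinants are monic in $v_i$, so the denominator of $T_d$ has no nonconstant factor depending on $\tau$ alone. Thus the factors $c_\nu c'_\nu$ cancel from it. The remaining denominators $[u_i+v_i-2\tau p_i]_\nu$ are positive on the set in the statement, so $T_d$ is regular there.

For fixed $\tau,u_i,p_i$, we have proved (3.2) outside finitely many values of $v_1$ and of $v_2$. Both sides are continuous in $(v_1,v_2)$, so it holds everywhere. $\square$

## 4 Proof of the BPZ differential equations

### 4.1 An integration by parts formula

Let $I_1,\dots,I_r$ be bounded open intervals or open half-lines with $I_i\cap I_{i+1}=\emptyset$. Let $d_i(x)$ be the distance from $x$ to $\mathbb R\setminus I_i$. Let $p_i<0$, and let $W_i$ be a positive $C^1$ function on $I_i$ such that $d_iW_i'/W_i$ is bounded. Assume that the measures
$$M_i(dx)=\mathbf 1_{I_i}(x)\,W_i(x)\,|x|_+^{\tau(2-(Ap)_i)}e^{Y_i(x)}dx$$
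have almost surely finite total masses $Z_i$.

A *variable of type $i$* is a variable ranging over $I_i$. Let $f$ be a bounded function of variables $y_1,\dots,y_m$ of types $i_1,\dots,i_m$, of which $k_i$ have type $i$. We set
$$\langle f\rangle=\prod_{i=1}^rp_i(p_i-1)\cdots(p_i-k_i+1)\;\mathbb E\Big[\prod_{i=1}^rZ_i^{p_i}\int f\prod_{l=1}^m\frac{M_{i_l}(dy_l)}{Z_{i_l}}\Big]. \tag{4.1}$$
The notation $\langle\cdot\rangle_{v:j}$ indicates one additional variable $v$ of type $j$. It stands for $0$ if $j\notin\{1,\dots,r\}$. If $f$ does not depend on $v$, then $\langle f\rangle_{v:j}=(p_j-k_j)\langle f\rangle$.

If $M_j$ is multiplied by $e^{\delta g}$ with $g$ bounded, then
$$\frac d{d\delta}\Big|_{\delta=0}\langle f\rangle=\Big\langle f\sum_{l:\,i_l=j}g(y_l)\Big\rangle+\langle f\,g(v)\rangle_{v:j}. \tag{4.2}$$

**Lemma 4.1.** *Let $f$ be a function of one variable $x$ of type $i$ and of variables $y_l$ of types $i_l\neq i$. Assume that $f/d_i(x)$ and $\partial_xf$ are continuous and bounded. Then*
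$$\Big\langle\partial_xf+\frac{W_i'(x)}{W_i(x)}f+\tau\sum_{l:\,i_l=i\pm1}\frac f{x-y_l}\Big\rangle+\tau\sum_{j=i\pm1}\Big\langle\frac f{x-v}\Big\rangle_{v:j}=\tau\Big\langle\frac{f(x)-f(v)}{x-v}\Big\rangle_{v:i}. \tag{4.3}$$

*Proof.* Every integrand in (4.3) is bounded, because $|x-v|\ge d_i(x)$ for $v\in I_{i\pm1}$.

We make two reductions by dominated convergence. First, multiply $f$ by smooth compactly supported cutoffs $\chi(x)\to1$ such that $d_i\chi'$ is uniformly bounded and tends to $0$ pointwise. This lets us assume that $f$ has compact support in $x$. Second, we may restrict each $M_j$ to a large compact interval $J_j\subset I_j$, with this support in the interior of $J_i$.

Now convolve the fields with a smooth, even, compactly supported mollifier at scale $\epsilon$. The kernel $L$ becomes
$$L_\epsilon(x,y)=g_\epsilon(x)+g_\epsilon(y)-l_\epsilon(x-y),$$
where $g_\epsilon$ is a mollification of $\ln|\cdot|_+$ and $l_\epsilon$ is an even mollification of $\ln|\cdot|$. We also replace $|x|_+$ by $e^{g_\epsilon(x)}$. The density of the regularized measure $M_j^\epsilon$ is then a constant times
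$$W_j\exp\big(Y_j^\epsilon-\tau(Ap)_jg_\epsilon\big).$$
Ordinary integration by parts in $x$ gives, for the regularized brackets,
$$\Big\langle\partial_xf+\frac{W_i'}{W_i}f+f\,\big((Y_i^\epsilon)'(x)-\tau(Ap)_i\,g'_\epsilon(x)\big)\Big\rangle=0 .$$

Gaussian integration by parts evaluates the term containing $(Y_i^\epsilon)'(x)$. It gives the sum over $j$ of the right side of (4.2), with
$$g(v)=\mathbb E\big[(Y_i^\epsilon)'(x)Y_j^\epsilon(v)\big]=\tau A_{ij}\big(g_\epsilon'(x)-l_\epsilon'(x-v)\big).$$
The terms containing $g'_\epsilon$ add up to $\tau(Ap)_i\langle fg_\epsilon'\rangle$, and they cancel the one already present. The contraction of $x$ with itself leaves nothing else, since $l_\epsilon'(0)=0$. By symmetry in $x$ and $v$, the term with an additional variable of type $i$ is
$$-2\tau\big\langle f(x)\,l'_\epsilon(x-v)\big\rangle_{v:i}=-\tau\big\langle(f(x)-f(v))\,l'_\epsilon(x-v)\big\rangle_{v:i}.$$
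We have obtained (4.3) for the regularized measures, with each kernel $1/y$ replaced by $l_\epsilon'(y)$.

The function $y\,l_\epsilon'(y)$ is uniformly bounded, and it tends to $1$ uniformly away from $0$. Hence all the integrands are uniformly bounded. They converge uniformly outside any neighborhood of the diagonal $x=v$. The limiting measures have no atoms, so the random integrals converge in probability. The negative moment bounds of Section 5.1 give uniform integrability, and we may let $\epsilon\to0$. $\square$

### 4.2 The hypergeometric system

*Proof of Proposition 2.3.* We use the weights (2.7). Put $z=-t<0$ and
$$K(x,y)=\frac x{x-y},\qquad K(\infty,y)=1 .$$
Then $K(x,y)+K(y,x)=1$, and $0<K(x,y)<1$ when $x$ and $y$ have opposite signs. Moreover
$$x\,\frac{W_l'(x)}{W_l(x)}=\ell_l-1-\tau+\mathbf 1_{l=1}\big(\tau K(x,z)-(\sigma+\tau)K(x,w)\big). \tag{4.4}$$

Let $x_l$ be a variable of type $l$. For $1\le i\le j\le r$ define
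$$\mathcal K_{ij}(x_i,\dots,x_j)=\prod_{l=i}^{j-1}K(x_l,x_{l+1}),\qquad N_{ij}=\langle\mathcal K_{ij}\rangle,\qquad \psi_j=\langle K(z,x_1)\,\mathcal K_{1j}\rangle,$$
and set $N_{i,r+1}=0$. In particular $N_{ii}=p_iU$. The kernels lie in $[0,1]$, so $\psi_j$ is bounded by a constant times $U$. It is $C^1$ in $t$ by dominated convergence.

We also put $p_0=-\sigma/\tau$. Then $\rho_j=\lambda_j-\tau(p_j-p_{j+1})$ holds for all $0\le j\le r$.

**Step 1: a rational identity.** One checks directly that
$$K(y,x)K(x,y')=K(y,y')\big(K(y,x)-K(y',x)\big),\qquad \frac{xK(y,x)-vK(y,v)}{x-v}=K(y,x)K(y,v).$$
Hence, for $F(x)=K(y,x)K(x,y')$,
$$\frac{xF(x)-vF(v)}{x-v}=\frac12\Big[F(x)\big(K(y,v)+K(y',v)\big)+F(v)\big(K(y,x)+K(y',x)\big)\Big]. \tag{4.5}$$
This remains valid for $y=\infty$. It also holds for $y'=0$, where $K(x,0)=1$ and $K(0,v)=0$. Inside a bracket where $x$ and $v$ have the same type, the two terms on the right contribute equally.

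**Step 2: the functions $N_{ij}$ are multiples of $U$.** Let $2\le i\le j$. For each $l\in\{i,\dots,j\}$, apply Lemma 4.1 in the variable $x_l$ to $f=x_l\mathcal K_{ij}$, and sum over $l$.

The function $\mathcal K_{ij}$ is homogeneous of degree $0$, and each of the $j-i$ adjacent pairs of variables contributes $\tau$. By (4.4), the first brackets in (4.3) therefore add up to $(\lambda_j-\lambda_{i-1}-\tau)N_{ij}$.

By (4.5), the right side of (4.3) for the index $l$ is
$$\tau\big\langle\mathcal K_{ij}\,\big(K(x_{l-1},v)+K(x_{l+1},v)\big)\big\rangle_{v:l},$$
with the conventions $x_{i-1}=\infty$ and $x_{j+1}=0$. These terms cancel all the terms on the left whose additional variable has type in $\{i,\dots,j\}$. On the right, only $\tau\langle\mathcal K_{ij}\rangle_{v:i}=\tau(p_i-1)N_{ij}$ remains.

On the left, the additional variable of type $j+1$ gives $\tau N_{i,j+1}$. The one of type $i-1$ gives $\tau(p_{i-1}N_{ij}-N_{i-1,j})$. Altogether,
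$$\tau N_{i-1,j}=(\lambda_j-\rho_{i-1})N_{ij}+\tau N_{i,j+1}.$$

Define constants $n_{ij}$ for $0\le i\le j\le r$ by $n_{ii}=p_i$, $n_{i,r+1}=0$ and
$$\tau n_{i-1,j}=(\lambda_j-\rho_{i-1})n_{ij}+\tau n_{i,j+1},\qquad 1\le i\le j\le r. \tag{4.6}$$
Downward induction on $i$ shows that $N_{ij}=n_{ij}U$ for $i\ge1$. We set $n_j=n_{0j}$.

**Step 3: the differential system.** Let $s\neq1$ and $1\le j\le r$. Write $K_1=K(z,x_1)$ and $K_0=K(z,w)=s/(s-1)$, and put
$$E=\langle K_1(1-K_1)\,\mathcal K_{1j}\rangle,\qquad E'=\langle K_1K(z,v)\,\mathcal K_{1j}\rangle_{v:1}.$$
We have $\vartheta K_1=K_1(1-K_1)$ and $\vartheta\ln W_1(x)=\tau K(z,x)$. So (4.2) gives
$$\vartheta\psi_j=\tau\psi_j+(1-\tau)E+\tau E'. \tag{4.7}$$

Now repeat Step 2 with $i=1$ and $f=x_l(K_1-K_0)\mathcal K_{1j}$. The factor $K_1-K_0$ vanishes at $x_1=w$, so Lemma 4.1 applies in case B as well. We use the identities
$$x_1\partial_{x_1}K_1=-K_1(1-K_1),\qquad (K_1-K_0)K(x_1,w)=K_0(K_1-1).$$
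With (4.4), they show that the first brackets in (4.3) add up to
$$(\lambda_j-\tau)(\psi_j-K_0N_{1j})-(1-\tau)E-\sigma K_0(\psi_j-N_{1j}).$$
The additional variable of type $j+1$ gives $\tau(\psi_{j+1}-K_0N_{1,j+1})$.

For $l=1$, we apply (4.5) with $y=z$ to the part of $f$ containing $K_1$, and with $y=\infty$ to the part containing $K_0$. After the same cancellations as in Step 2, what remains on the right side is $\tau E'-\tau(p_1-1)K_0N_{1j}$.

Combining these terms with (4.7) eliminates both $E$ and $E'$:
$$\vartheta\psi_j=\lambda_j\psi_j+\tau\psi_{j+1}-K_0\big[\sigma\psi_j+(\lambda_j-\rho_0)N_{1j}+\tau N_{1,j+1}\big].$$
By (4.6), the square bracket equals $\sigma\psi_j+\tau n_jU$. This is (2.9) for $j\ge1$.

For $j=0$, rule (4.2) gives $\vartheta U=\tau\psi_1$. This is (2.9) because $\sigma+\tau n_0=0$.

**Step 4: the polynomial identity.** Put
$$G_j=\prod_{l=j+1}^r(y-\lambda_l),\qquad \Pi_i=G_{i-1}+\sum_{j=i}^r\tau^{j-i+1}n_{ij}G_j .$$
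The left side of (2.10) is $\Pi_0$, and $\Pi_r=y-\rho_r$. For $1\le i\le r$,
$$\Pi_{i-1}=(y-\lambda_{i-1}+\tau p_{i-1})G_{i-1}+\sum_{j=i}^r\tau^{j-i+1}(\tau n_{i-1,j})G_j .$$
Insert (4.6), writing $\lambda_j-\rho_{i-1}=(y-\rho_{i-1})-(y-\lambda_j)$. Since $(y-\lambda_j)G_j=G_{j-1}$, the sum telescopes to
$$(y-\rho_{i-1})(\Pi_i-G_{i-1})-\tau p_iG_{i-1}.$$
Hence $\Pi_{i-1}=(y-\rho_{i-1})\Pi_i$, and (2.10) follows. $\square$

## 5 Appendix

### 5.1 Facts on GMC

We use the following standard properties, valid for $\tau<1$; see [RV], [BP, Chapter 3] and [HRV, Corollary 3.10].

1. On compact intervals, the regularized measures converge weakly in probability. The limit has no atoms and does not depend on the regularization. Adding a continuous function $g$ to the field multiplies the measure by $e^g$.
2. The mass of a nontrivial compact interval has finite negative moments of all orders, uniformly in the regularization.
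3. For $u>0$ and $x_0\in\mathbb R$, the integral $\int_{x_0-1}^{x_0+1}|x-x_0|^{u-1-\tau}e^{Y_i(x)}dx$ has a finite moment of some positive order.

The symmetry $x\mapsto1/x$ gives the analogue of the third property at infinity. Under the Seiberg bounds, each $Z_i$ therefore has all negative moments and some positive moment.

### 5.2 A concentration estimate

**Lemma 5.1.** *In the setting of Section 4.1, let $r\ge2$, let $I_1$ be $(0,\infty)$ or $(0,1)$, and let $I_2=(-\infty,0)$. Let $M_1$ be $e^{Y_1(x)}dx$ times any positive continuous function on $I_1$, and assume that $M_1(I_1)$ has a moment of some positive order. Let $f$ and $\varpi$ be continuous on $\overline{I_1}$. Assume that $f$ lies between two positive constants, that $\varpi\ge0$ and $\varpi(1)=1$, and that $\sup\varpi<1$ outside every neighborhood of $1$. Then*
$$\lim_{N\to\infty}\frac{\mathbb E\big[(\int f\varpi^NdM_1)^{p_1}\prod_{i\ge2}Z_i^{p_i}\big]}{\mathbb E\big[(\int\varpi^NdM_1)^{p_1}\big]}=f(1)^{p_1}\,\mathbb E\Big[\Big(\int e^{-\tau p_1L(1,y)}M_2(dy)\Big)^{p_2}\prod_{i\ge3}Z_i^{p_i}\Big]. \tag{5.1}$$

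*Proof.* Fix $\delta\in(0,\frac12)$ and let $J=I_1\cap(1-\delta,1+\delta)$.

**Localization.** Let $S$ and $S'$ be the integrals of $f\varpi^N dM_1$ over $J$ and over $I_1\setminus J$. For $0<\varepsilon\le1$,
$$0\le S^{p_1}-(S+S')^{p_1}\le|p_1|^\varepsilon\, S^{p_1-\varepsilon}S'^{\,\varepsilon}.$$
There is $a<1$ such that $S'\le(\sup f)\,a^NM_1(I_1)$. For every $a'\in(0,1)$ there is an interval $J'\subset J$ such that $S\ge(\inf f)\,a'^NM_1(J')$.

Choose $\varepsilon$ small, and then $a'$ so that $a^\varepsilon a'^{\,p_1-\varepsilon}<1$. By Hölder's inequality and Section 5.1, restricting $M_1$ to $J$ changes the numerator of (5.1) by $o(1)$. The same holds for the denominator. Both are bounded below by a positive constant, since $\varpi\le1$ and $p_1<0$. We may therefore restrict $M_1$ to $J$.

**Decoupling.** Regularize the fields and restrict the measures to compact intervals, as in Lemma 4.1. Let $\widetilde Y_1$ be an independent copy of $Y_1$. For $\zeta\in[0,1]$, replace $Y_1$ by $\zeta Y_1+\sqrt{1-\zeta^2}\,\widetilde Y_1$, and multiply $M_2(dy)$ by $e^{-(1-\zeta)\tau p_1L_\epsilon(1,y)}$.

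Let $\Xi_\zeta$ be the resulting random variable inside the numerator of (5.1). Let $\pi_1,\pi_2$ be the resulting first two measures, including the factor $f\varpi^N$, normalized to have mass one. Only the covariance between the first two fields depends on $\zeta$, and it equals $-\zeta\tau L_\epsilon$. Gaussian interpolation gives
$$\frac d{d\zeta}\mathbb E[\Xi_\zeta]=\tau p_1p_2\,\mathbb E\Big[\Xi_\zeta\iint\big(L_\epsilon(1,y)-L_\epsilon(x,y)\big)\pi_1(dx)\pi_2(dy)\Big].$$
For $x\in J$, $y<0$ and small $\epsilon$, the difference of kernels is $O(\delta)$, with an absolute constant. Hence
$$\big|\ln\mathbb E[\Xi_1]-\ln\mathbb E[\Xi_0]\big|=O(\delta),$$
uniformly in $N$, in $\epsilon$ and in the compact intervals. By Section 5.1, the bound survives the removal of the regularization.

At $\zeta=0$ the expectation factorizes into $\mathbb E[S^{p_1}]$ times the expectation on the right of (5.1). On $J$, the function $f/f(1)$ tends to $1$ uniformly as $\delta\to0$. Letting $N\to\infty$ and then $\delta\to0$ proves the lemma. $\square$

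### 5.3 Special functions

For $x>0$, the double gamma function is defined by
$$\ln\Gamma_b(x)=\int_0^\infty\frac{dt}t\Big[\frac{e^{-xt}-e^{-qt/2}}{(1-e^{-bt})(1-e^{-t/b})}-\frac{(q/2-x)^2}2e^{-t}+\frac{x-q/2}t\Big].$$
In terms of $\widetilde\Gamma$, its shift equation [RZ2, Section 5.4.2] reads
$$\widetilde\Gamma(x+\tau)=\frac{\sqrt{2\pi}\;b^{\,x-1/2}}{\Gamma(x)}\,\widetilde\Gamma(x). \tag{5.2}$$
Differentiating the integral three times gives
$$(\ln\widetilde\Gamma)'''(x)=-\frac1{b^3}\int_0^\infty\frac{t^2e^{-xt/b}\,dt}{(1-e^{-bt})(1-e^{-t/b})}\sim-\frac1{\tau x}\qquad(x\to\infty). \tag{5.3}$$

Finally, let $\eta,\lambda_j,\rho_j>0$. In the Mellin–Barnes integral for ${}_nF_{n-1}$ [DLMF, 16.5.1], move the contour across the first pole on the left, which is simple. This gives
$$\lim_{y\to+\infty}y^\eta\,{}_nF_{n-1}\big(\eta,\eta+\lambda_1,\dots,\eta+\lambda_r;\ \eta+\rho_1,\dots,\eta+\rho_r;\ -y\big)=\prod_{j=1}^r\frac{\Gamma(\lambda_j)\Gamma(\eta+\rho_j)}{\Gamma(\rho_j)\Gamma(\eta+\lambda_j)}. \tag{5.4}$$

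## References

[Aom] K. Aomoto, Jacobi polynomials associated with Selberg integrals, *SIAM J. Math. Anal.* 18 (1987).

[ARSZ] M. Ang, G. Remy, X. Sun, T. Zhu, Derivation of all structure constants for boundary Liouville CFT, arXiv:2305.18266.

[BP] N. Berestycki, E. Powell, *Gaussian Free Field and Liouville Quantum Gravity*, Cambridge University Press, 2025.

[Cer] B. Cerclé, Three-point correlation functions in the $\mathfrak{sl}_3$ Toda theory II: the Fateev–Litvinov formula, arXiv:2208.12085.

[CH1] B. Cerclé, N. Huguenin, Boundary Toda conformal field theory from the path integral, preprint, 2024.

[CH2] B. Cerclé, N. Huguenin, Higher-spin symmetry in the $\mathfrak{sl}_3$ boundary Toda conformal field theory II: Singular vectors and BPZ equations, arXiv:2503.20548.

[CLD] X. Cao, P. Le Doussal, Joint min-max distribution and Edwards–Anderson's order parameter of the circular $1/f$-noise model, arXiv:1604.02282.

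[CRV] B. Cerclé, R. Rhodes, V. Vargas, Probabilistic construction of Toda conformal field theories, *Ann. H. Lebesgue* 6 (2023).

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 16.

[FL] V. A. Fateev, A. V. Litvinov, Correlation functions in conformal Toda field theory I, *JHEP* 11 (2007) 002.

[FLD] Y. V. Fyodorov, P. Le Doussal, Moments of the position of the maximum for GUE characteristic polynomials and for log-correlated Gaussian processes, arXiv:1511.04258.

[FR] V. Fateev, S. Ribault, Conformal Toda theory with a boundary, *JHEP* 12 (2010) 089.

[HRV] Y. Huang, R. Rhodes, V. Vargas, Liouville quantum gravity on the unit disk, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018).

[Kad] K. W. J. Kadell, The Selberg–Jack symmetric functions, *Adv. Math.* 130 (1997).

[KRV] A. Kupiainen, R. Rhodes, V. Vargas, Integrability of Liouville theory: proof of the DOZZ formula, *Ann. of Math.* 191 (2020).

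[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[RV] R. Rhodes, V. Vargas, Gaussian multiplicative chaos and applications: a review, *Probab. Surveys* 11 (2014).

[RZ1] G. Remy, T. Zhu, The distribution of Gaussian multiplicative chaos on the unit interval, *Ann. Probab.* 48 (2020).

[RZ2] G. Remy, T. Zhu, Integrability of boundary Liouville conformal field theory, arXiv:2002.05625.

[SV] V. Schechtman, A. Varchenko, Arrangements of hyperplanes and Lie algebra homology, *Invent. Math.* 106 (1991).

[TV] V. Tarasov, A. Varchenko, Selberg-type integrals associated with $\mathfrak{sl}_3$, *Lett. Math. Phys.* 65 (2003).

[War] S. O. Warnaar, A Selberg integral for the Lie algebra $A_n$, *Acta Math.* 203 (2009).
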